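\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hsum}{\sideset{}{^h}\sum_{\pi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
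\DeclareMathOperator{\tr}{tr}

\title[A density theorem of Selberg type for $\GL(m)$]{Zeros of $L$-functions in level families:\\ a density theorem of Selberg type for $\GL(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a zero density estimate near the critical line for Hecke--Maa{\ss} newforms on $\GL(m)$ of arbitrary level $q$. It has the optimal power of $\log q$, holds with or without harmonic weights, and for $m\geq 3$ doubles the exponent obtained by Blomer and Thorner. It follows that the average analytic rank is bounded. Away from the critical line we obtain an exponent that grows linearly with $m$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Zero density estimates}
For many purposes the Riemann hypothesis can be traded for the knowledge that zeros off the critical line are rare in a family. For Dirichlet $L$-functions modulo $q$, Selberg \cite{Se} made this precise down to the mean spacing of the zeros: the proportion of zeros to the right of $\frac12+u/\log q$ decays exponentially in $u$. We prove a theorem of this kind for $\GL(m)$.

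Fix $m\geq2$ and a bounded interval $\mathcal I$; all constants may depend on them. Let $\cF(q)$ consist of the cuspidal representations of $\mathrm{PGL}_m(\A_\Q)$ that come from Hecke--Maa{\ss} newforms for $\Gamma_0(q)$ with Laplace eigenvalue in $\mathcal I$. The expected size of this family is measured by
\[
V(q)=[\SL_m(\Z):\Gamma_0(q)]\asymp q^m/\varphi(q).
\]
For an interval $J$, let $N_\pi(\sigma;J)$ count with multiplicity the zeros $\beta+i\gamma$ of $L(s,\pi)$ with $\beta\geq\sigma$ and $\gamma\in J$. Put $N_\pi(\sigma,T)=N_\pi(\sigma;[-T,T])$. Blomer and Thorner \cite[Theorem 1.1]{BT} proved for $0<B<1$ that
\begin{equation}\label{eq:BT}
\frac1{V(q)}\sum_{\pi\in\cF(q)}\frac{N_\pi(\sigma,T)}{L(1,\pi,\Ad)}\ll_B T^mq^{-B(\sigma-\frac12)}F(q)(\log q)^5,
\end{equation}
where $F(q)\ll 2^{\omega(q)}$ is an unbounded factor coming from the ramified primes. Removing the weights costs them a further factor $\exp(O(\log q/\log\log q))$. They point out that a single power of $\log q$ would be best possible. Our main result attains it. Put
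\[
B_2=1,\qquad B_m=2\quad(m\geq3).
\]

\begin{theorem}\label{thm:main}
Let $0<B<B_m$. If $q\geq2$, $T\geq1$ and $\sigma\geq1/2$, then
\begin{equation}\label{eq:main}
\frac1{V(q)}\sum_{\pi\in\cF(q)}\Big(1+\frac1{L(1,\pi,\Ad)}\Big)N_\pi(\sigma,T)\ll_B T^{2\sigma}q^{-B(\sigma-\frac12)}\log(qT).
\end{equation}
If in addition $T\leq q^{B/2}$, then every interval $J\subseteq[-T,T]$ of length $|J|\geq1/\log q$ satisfies
\begin{equation}\label{eq:short}
\frac1{V(q)}\sum_{\pi\in\cF(q)}\Big(1+\frac1{L(1,\pi,\Ad)}\Big)N_\pi(\sigma;J)\ll_B |J|\Big(\frac{q^B}{T^2}\Big)^{\frac12-\sigma}\log q.
\end{equation}
\end{theorem}

At $\sigma=1/2$, the right side of \eqref{eq:main} has the order of the total number of zeros of one $L$-function. Estimates with a single logarithm were proved by Kowalski and Michel \cite{KM} for holomorphic forms of weight $2$ and prime level. For $m=3$, Sun and Wang \cite{SW} have a weighted density theorem in the spectral aspect, and Wang and Wang \cite{WW} evaluate mollified moments at the central point as the level grows through primes. We know of no earlier improvement of \eqref{eq:BT} near the critical line for $m\geq3$.

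The density hypothesis for $\cF(q)$ corresponds to $B=2m-2$, and we do not reach it. If a factor $q^\eps$ is allowed, however, we obtain an exponent of this order in $m$ for every fixed $\sigma>1/2$.

\begin{theorem}\label{thm:far}
Let $q\geq2$, $T\geq1$, $\eps>0$ and $0\leq\eta\leq1/2$. Then
\[
\frac1{V(q)}\sum_{\pi\in\cF(q)}\Big(1+\frac1{L(1,\pi,\Ad)}\Big)N_\pi(\tfrac12+\eta,T)\ll_{T,\eps}q^{-(4m\eta-3)\eta+\eps}.
\]
\end{theorem}

The exponent $4m\eta-3$ exceeds $2$ once $\eta>5/(4m)$, and it equals $2m-3$ at the edge of the critical strip. Very close to that edge, the results of Humphries and Thorner \cite{HT} and of Pascadi and Thorner \cite{PT} are stronger.

Theorem \ref{thm:main} rests on a mollified second moment. Let $L^{(q)}(s,\pi)$ be the $L$-function without its Euler factors at $p\mid q$, and let $\mu_\pi(n)$ be the Dirichlet coefficients of $1/L(s,\pi)$. For a fixed $F_0\in C_c^\infty((-1,1))$ put
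\[
M(s,\pi)=\sum_{(n,q)=1}\frac{\mu_\pi(n)}{n^s}F_0\Big(\frac{\log n}{\log X}\Big).
\]
Our harmonic weight is $1/r_\pi$. The number $r_\pi\leq L(1,\pi,\Ad)$ is defined in Section \ref{sec:L}, and it differs from $L(1,\pi,\Ad)$ only at the ramified primes.

\begin{theorem}\label{thm:moll}
Let $\eps>0$, $X\geq q^\eps$, $T\geq1$ and $XT\leq q^{B_m/2-4\eps}$. If $|\re s_0-\frac12|\leq1/\log q$ and $|\im s_0|\leq T$, then
\[
\frac1{V(q)}\sum_{\pi\in\cF(q)}\frac{|L^{(q)}(s_0,\pi)M(s_0,\pi)|^2}{r_\pi}\ll_{\eps,F_0}1.
\]
\end{theorem}

For $m\geq3$ and bounded $T$, the product $LM$ can have length almost $q^{3/2}$, whereas the large sieve inequalities of \cite{Bl,BT} stop at length $q$. We realize the whole product as the inner product of the newform with a Poincar\'e series. This series is built from the $\GL(m)\times\GL(1)$ integrals of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS2}, whose exchange of root subgroups we also use. A comparison of heights shows that only two parabolic subgroups contribute to its norm. They give two diagonal terms, one for each side of the functional equation, and their overlap has a favourable sign. The height argument takes the place of the divisibility conditions on Kloosterman moduli in \cite{Bl}. Related uses of relative trace formulae for second moments on $\GL(m)\times\GL(m-1)$ are due to Yang \cite{Ya} and to Jana and Nunes \cite{JN}.

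The passage from moments to zeros follows \cite{Se,KM}. We remove the weights by H\"older's inequality, after showing that $r_\pi$ has bounded moments of every positive order.

\subsection{Applications}
Taking $T=1$ and an interval $J$ of length $1/\log q$ centred at $0$ in \eqref{eq:short} gives the following.

\begin{corollary}
For all $m\geq2$ and $q\geq2$,
\[
\frac1{V(q)}\sum_{\pi\in\cF(q)}\Big(1+\frac1{L(1,\pi,\Ad)}\Big)\mathop{\mathrm{ord}}_{s=1/2}L(s,\pi)\ll1.
\]
If $u\geq0$ and $0<B<B_m$, then $L(s,\pi)$ has a real zero $\beta\geq\frac12+u/\log q$ for only $O_B(e^{-Bu}V(q))$ representations $\pi\in\cF(q)$.
\end{corollary}

The bounds for the average rank in \cite{BT} are $O(\log F(q)+\log\log q)$ with weights and $O(\log q/\log\log q)$ without.

In the proofs we may assume that $q$ is large. We write $V=V(q)$ and
\[
\delta=\frac1{\log q},\qquad \hsum x_\pi=\frac1V\sum_{\pi\in\cF(q)}\frac{x_\pi}{r_\pi}.
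\]
The letter $C$ denotes constants depending only on $m$ and $\mathcal I$, and $\kappa$ is an arbitrarily large fixed number.

\section{Properties of \texorpdfstring{$L$}{L}-functions and newforms}\label{sec:L}

\subsection{Euler products}
Write $L_p(s,\pi)=\prod_{j\leq m}(1-\alpha_j(p)p^{-s})^{-1}=\sum_k\lambda_\pi(p^k)p^{-ks}$. If $p\nmid q$, then $\prod_j\alpha_j(p)=1$ and $\{\overline{\alpha_j(p)}\}=\{\alpha_j(p)^{-1}\}$. If $p\mid q$, we may take $\alpha_m(p)=0$. By \cite{LRS,MS},
\begin{equation}\label{eq:LRS}
|\alpha_j(p)|\leq p^{\frac12-\vartheta},\qquad \vartheta=\frac1{m^2+1},
\end{equation}
and the archimedean parameters have real parts at most $\frac12-\vartheta$ in absolute value. Put $a_\pi(p^k)=\sum_j\alpha_j(p)^k$ and
\[
Z(s)=\prod_p\prod_{i,j}\big(1-\alpha_i(p)\overline{\alpha_j(p)}p^{-s}\big)^{-1}=\exp\sum_{n\geq2}\frac{|a_\pi(n)|^2\Lambda(n)}{n^s\log n},\qquad r_\pi=\mathop{\mathrm{Res}}_{s=1}Z(s).
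\]
Away from $q$, this Euler product agrees with $L(s,\pi\times\tilde\pi)$. By \cite[Lemmas 2.1--2.3]{ST}, the coefficients of $\log Z(s)$ are at most those of $\log L(s,\pi\times\tilde\pi)$, and $-\frac{L'}{L}(s,\pi\times\tilde\pi)\leq (s-1)^{-1}+O(\log q)$ for $s>1$. Therefore
\begin{equation}\label{eq:ST}
0<r_\pi\leq L(1,\pi,\Ad),\qquad -\frac{Z'}{Z}(s)\leq\frac1{s-1}+O(\log q)\quad(s>1).
\end{equation}

\subsection{Whittaker functions}
Let $G=\mathrm{PGL}_m$. Matrices act on row vectors, $e_1,\dots,e_m$ is the standard basis, and $E_{ij}$ are the matrix units. Let $N$ be the upper unipotent group. We write $\psi$ both for the standard character of $\Q\backslash\A$ and for the character $\psi(\sum u_{i,i+1})$ of $N(\A)$. Root subgroups carry the self-dual measure, and $K_p=G(\Z_p)$ has volume $1$. The subgroup $K_0(q)\subseteq\prod_pK_p$ with last row $\equiv(0,\dots,0,*)\bmod q$ then has volume $1/V$. We write $\|\cdot\|_2$ for the $L^2$-norm modulo the left equivariance group specified for the function.

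Let $\phi_\pi$ be the newform \cite{JPSS1}, with Whittaker function $W_\pi=\prod_vW_{\pi,v}$. We normalize so that $W_{\pi,p}(1)=1$ and $W_{\pi,\infty}$ is the completed spherical Whittaker function, possibly twisted by the sign of the determinant. Let $\Delta$ be the modular character of the Borel subgroup and $s_\lambda$ the Schur polynomial. For $b=\diag(p^{\lambda_1},\dots,p^{\lambda_{m-1}},1)$ we have
\begin{equation}\label{eq:shintani}
W_{\pi,p}(b)=\Delta(b)^{1/2}s_\lambda(\alpha_1(p),\dots,\alpha_m(p))
\end{equation}
if $\lambda_1\geq\dots\geq\lambda_{m-1}\geq0$, and $W_{\pi,p}(b)=0$ otherwise. This is Shintani's formula, extended to $p\mid q$ in \cite{Ma} and \cite[Theorem 4.1]{Mi}.

Unfold $|\phi_\pi|^2$ against the mirabolic Eisenstein series \cite{JS} whose Schwartz function is the indicator of $(q\Z_p)^{m-1}\times\Z_p^\times$ at $p\mid q$ and is standard elsewhere. By \eqref{eq:shintani} and Cauchy's identity, the finite places contribute $Z(s)/V$. The archimedean integral is $\asymp1$ at $s=1$ by Stade's formula \cite{St}. The residue of the Eisenstein series is $\asymp\varphi(q)q^{-m}\asymp1/V$. Hence $\|\phi_\pi\|_2^2\asymp r_\pi$, and Bessel's inequality reads
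\begin{equation}\label{eq:bessel}
\hsum\Big|\int_{G(\Q)\backslash G(\A)}\cP\phi_\pi\Big|^2\ll\frac{\|\cP\|_2^2}{V}.
\end{equation}

The functions $W_{\pi,\infty}$ belong to a compact family of nonzero functions. After splitting $\cF(q)$ into $O(1)$ subfamilies, we may therefore assume that
\begin{equation}\label{eq:arch}
\re(c_0W_{\pi,\infty})\geq1\quad\text{on }\Omega
\end{equation}
for a fixed $c_0\in\mathbb C$ and a fixed nonempty open set $\Omega\subseteq G(\R)$.

Put $a(t)=\diag(t,1,\dots,1)$, and let $w$ be the permutation matrix with rows $e_2,\dots,e_m,e_1$.

\begin{lemma}\label{lem:dual}
Let $p^e\,\|\,q$. There is $\epsilon_p$ of modulus $1$ such that, for $|t|_p=p^{k-e}$,
\[
|t|_p^{(m-1)/2}W_{\pi,p}(wa(t))=\epsilon_p\,p^{-e/2}\lambda_{\tilde\pi}(p^k)\mathbf 1_{k\geq0}.
\]
\end{lemma}

\begin{proof}
Put $\bar u(x)=1+\sum_{1<j<m}x_jE_{j1}$. The local functional equation \cite[Theorem 2.7]{JPSS2} states that
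\begin{multline*}
\int W_{\pi,p}(wa(t))|t|^{\frac{m-1}2-s}d^\times t\\
=\epsilon_pp^{e(s-\frac12)}\frac{L_p(s,\tilde\pi)}{L_p(1-s,\pi)}\iint W_{\pi,p}(a(t)\bar u(x))|t|^{1-s-\frac{m-1}2}dx\,d^\times t.
\end{multline*}
Right invariance under $1+\Z_pE_{1,j+1}$ forces $x_j\in\Z_p$, successively for $j=m-1,\dots,2$. By \eqref{eq:shintani}, the double integral is then $L_p(1-s,\pi)$. Now compare coefficients.
\end{proof}

\subsection{A random model}
Let $\Theta=(\Theta_p)$ be independent Haar distributed matrices, taken from $\mathrm{SU}(m)$ if $p\nmid q$ and from $\mathrm U(m-1)$ if $p\mid q$. A \emph{polynomial of length at most $x$} is a linear combination $D$ of products $\prod_pD_p$, where $D_p$ is a homogeneous symmetric polynomial of degree $k_p$ in $m$ variables and $\prod_pp^{k_p}\leq x$. We obtain $D(\pi)$ by substituting the $\alpha_j(p)$. We obtain $D(\Theta)$ by substituting the eigenvalues of $\Theta_p$, together with $0$ if $p\mid q$. Euler products such as $L(s,\Theta)^{\pm1}$ are defined likewise; they converge in every $L^k$ with $k<\infty$ when $\re s>1/2$.

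\begin{lemma}\label{lem:model}
If $q^\eps\leq X\leq q$, $|\re s_0-\frac12|\leq\delta$ and $\re s=\frac12+\delta$, then
\[
\E|L^{(q)}(s,\Theta)M(s_0,\Theta)|^2\ll(1+|s-s_0|/\delta)^C.
\]
\end{lemma}

\begin{proof}
Let $\re s'=\frac12+\delta$ and $d_p=p^{-1-2\delta}\min(1,|s-s'|\log p)$. Then
\[
\log\frac{L_p(s,\Theta)}{L_p(s',\Theta)}=(p^{-s}-p^{-s'})\tr\Theta_p+O(d_p).
\]
The first term has mean zero, and its square is $O(d_p)$. Thus the quotient has mean square $1+O(d_p)$. Since $\sum_pd_p\ll\log(2+|s-s'|/\delta)$, we get
\[
\E|L^{(q)}(s,\Theta)/L^{(q)}(s',\Theta)|^2\ll(1+|s-s'|/\delta)^C.
\]
By Mellin inversion, $M(s_0,\Theta)$ is the integral of $1/L^{(q)}(s',\Theta)$ against a kernel of size $O(\delta^{-1}(1+|s'-s_0|/\delta)^{-\kappa})$. The lemma follows from Minkowski's inequality.
\end{proof}

\section{Large sieve inequalities}

Let $\|\cdot\|_\infty$ be the Euclidean norm on $\R^m$. On $\Q_p^m$ we use the $K_0(q)$-invariant norm
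\[
\|z\|_p=\max(|z_1/q|_p,\dots,|z_{m-1}/q|_p,|z_m|_p).
\]
For $0\neq z\in\Q^m$ and $g\in G(\A)$ define
\[
\hgt(z,g)=|\det g|^{-1/m}\prod_v\|zg_v\|_v.
\]
This depends only on the line $\Q z$, and $\hgt(z,\gamma g)=\hgt(z\gamma,g)$ for $\gamma\in G(\Q)$. For given $g$, these numbers are the lengths of the primitive vectors in a lattice of covolume $q^{m-1}$.

Let $P_j\subseteq\GL_j$ be the subgroup with last row $(0,\dots,0,1)$, placed in the upper left corner, and let $U_j$ be its unipotent radical. We identify $P=P_m$ with the stabilizer in $G$ of the line through $e_m$. Suppose that $h$ is left $P_{j-1}(\Q)$-invariant and transforms under $U_j(\A)$ by $\bar\psi(u_{j-1,j})$. Its translates by different cosets in $P_{j-1}(\Q)\backslash\GL_{j-1}(\Q)$ transform by different characters, so
\begin{equation}\label{eq:parseval}
\Big\|\sum_{\gamma\in P_{j-1}(\Q)\backslash\GL_{j-1}(\Q)}h(\gamma\,\cdot)\Big\|_2=\|h\|_2.
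\end{equation}
Here the norms are taken modulo $P_j(\Q)$ and $P_{j-1}(\Q)U_j(\A)$ respectively, together with any unipotent group already divided out.

Our first inequality is that of \cite[Theorem 1.3]{BT}, with the ramified primes included.

\begin{proposition}\label{prop:LS}
There is $c_1>0$ such that every polynomial $D$ of length at most $c_1q$ satisfies
\[
\hsum|D(\pi)|^2\ll\E|D(\Theta)|^2.
\]
\end{proposition}

\begin{proof}
Let $D$ have length at most $x$. Write $D=\sum_\lambda\beta(\lambda)\prod_ps_{\lambda(p)}$, where $\lambda_m(p)=0$ and $n_\lambda=\prod_pp^{|\lambda(p)|}\leq x$. Then $\E|D|^2=\sum|\beta(\lambda)|^2$. Let $b_\lambda$ be the corresponding diagonal matrix over the finite adeles. Using \eqref{eq:arch}, fix a smooth $(N,\bar\psi)$-equivariant function $f_\infty$, compactly supported modulo $N(\R)$, with $|\int f_\infty W_{\pi,\infty}|\gg1$. Put $f=f_\infty\otimes f_{\mathrm{fin}}$, where
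\[
f_{\mathrm{fin}}(ub_\lambda k)=V\bar\psi(u)\Delta(b_\lambda)^{1/2}\beta(\lambda)\qquad(u\in N,\ k\in K_0(q))
\]
and $f_{\mathrm{fin}}=0$ elsewhere. For $R\in\{P,G\}$ let $\cP_R=\sum_{\gamma\in N(\Q)\backslash R(\Q)}f(\gamma\,\cdot)$. Unfolding and using \eqref{eq:shintani} and \eqref{eq:parseval}, we find
\begin{equation}\label{eq:poin}
\Big|\int\cP_G\phi_\pi\Big|\gg|D(\pi)|,\qquad\|\cP_P\|_2^2=\|f\|_2^2\ll V\,\E|D|^2.
\end{equation}
The group $N$ does not change the first nonzero coordinate of a row vector. By the product formula, on the part of the support of $f$ belonging to $\lambda$ we have
\begin{equation}\label{eq:ht1}
\hgt(e_m,g)\ll n_\lambda^{1/m},\qquad\hgt(z,g)\gg qn_\lambda^{1/m-1}\quad(z\notin\Q e_m).
\end{equation}
If $g$ and $\gamma g$ both lie in the support and $\gamma\notin P(\Q)$, the choice $z=e_m\gamma$ gives $q\ll x$. For $x\leq c_1q$ it follows that $\|\cP_G\|_2^2=\int\cP_G\bar f=\int\cP_P\bar f=\|\cP_P\|_2^2$. Now apply \eqref{eq:bessel}.
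\end{proof}

The next result lets us remove the weights. As in \cite{So}, the length of the sum over primes will depend on the size of the deviation.

\begin{proposition}\label{prop:weights}
For each integer $k\geq0$ we have $\displaystyle\hsum r_\pi^k\ll_k1$. In particular, $|\cF(q)|\ll V$.
\end{proposition}

\begin{proof}
The case $k=0$ is Proposition \ref{prop:LS} with $D=1$. Let $Z_q(s)$ be the part of $Z(s)$ at $p\mid q$, and put $z_\pi=Z_q(1)\varphi(q)/q$. By the Cauchy--Schwarz inequality, it suffices to bound all moments of $z_\pi$ and of $r_\pi/z_\pi$.

Expanding the exponential shows that the $n$-th Dirichlet coefficient of $Z_q(s)^k$ is a nonnegative combination of terms $|D(\pi)|^2$ with $D$ of length at most $n$. By \eqref{eq:LRS}, the terms $n>c_1q$ contribute at most $(c_1q)^{-\vartheta}Z_q(1-\vartheta)^k\leq q^{-\vartheta+o(1)}$ at $s=1$. Since $\E|\tr\Theta_p|^2=1$, Proposition \ref{prop:LS} gives
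\[
\hsum Z_q(1)^k\ll\prod_{p\mid q}\Big(1+\frac kp+O_k(p^{-2})\Big)\ll\Big(\frac q{\varphi(q)}\Big)^k.
\]
This settles the moments of $z_\pi$.

Integrating \eqref{eq:ST} gives $r_\pi\ll\delta Z(1+\delta)$. Let $1<y\leq q$. By \eqref{eq:ST} again, the terms $n>y$ contribute $O(\log q/\log y)$ to $\log Z(1+\delta)$. Mertens' theorem now yields
\[
\log\frac{r_\pi}{z_\pi}\leq D_y(\pi)+C_1\frac{\log q}{\log y},\qquad D_y(\pi)=\sum_{\substack{2\leq n\leq y\\(n,q)=1}}\frac{(|a_\pi(n)|^2-1)\Lambda(n)}{n\log n},
\]
for a constant $C_1>0$. Here $D_y$ is a polynomial of length at most $y^m$. In the model it is a sum over $p$ of independent real variables of size $O(1/p)$ and mean $O(1/p^2)$. Thus $\E D_y^{2j}\leq(Cj)^j$ by Hoeffding's inequality.

Given a large $u$, take $y=q^{2C_1/u}$ and $j=\lfloor u/(4C_1m)\rfloor$. Then $D_y^j$ has length at most $q^{1/2}$, and Proposition \ref{prop:LS} shows that
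\[
\hsum\mathbf 1_{r_\pi/z_\pi\geq e^u}\leq\Big(\frac2u\Big)^{2j}\hsum D_y(\pi)^{2j}\ll\Big(\frac{4Cj}{u^2}\Big)^j\ll e^{-\kappa u}.\qedhere
\]
\end{proof}

The rest of this section is needed only for Theorem \ref{thm:far}. Let $\varrho_1\leq\dots\leq\varrho_m$ be the successive minima of $\hgt(\cdot,g)$, so that $\varrho_1\cdots\varrho_m\asymp q^{m-1}$.

\begin{lemma}\label{lem:decay}
If $\varrho_m/\varrho_1\geq q^{1+\eps}$, then $\phi_\pi(g)\ll_{\eps,\kappa}(\varrho_m/\varrho_1)^{-\kappa}\|\phi_\pi\|_2$.
\end{lemma}

\begin{proof}
By reduction theory, we may assume that the finite part of $g$ is $k\diag(q,\dots,q,1)$ with $k\in\GL_m(\widehat\Z)$, and that $g_\infty$ lies in a Siegel set, with diagonal coordinates $b_1\gg\dots\gg b_m$. Then $b_1/b_m\asymp\varrho_m/\varrho_1$. As a function of $g_\infty$, our form is cuspidal. It is invariant under all $\gamma\in\SL_m(\Z)$ that fix the last column $x$ of $k$ modulo $q$.

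Put $q_i=(q,x_{i+1},\dots,x_m)/(q,x_i,\dots,x_m)$, so that $\prod_iq_i=q$. Consider the abelian unipotent radical of type $(j,m-j)$. The lattice of integer vectors $(z_i)_{i>j}$ with $\sum z_ix_i\equiv0\bmod q$ has a triangular basis with diagonal entries $q_i$. Hence the periods of $\phi_\pi$ in this radical have a fundamental domain in which the entries of column $i$ are at most $q_i$. Conjugation by $g_\infty$ moves this domain to within $O(d_j)$ of the identity, where $d_j=\max_{i>j}q_ib_i/b_j$.

Start at $j=1$ and pass repeatedly to the maximizing index $i$, until $m$ is reached. The product of the $d_j$ encountered is at most $qb_m/b_1$. So $d_j\leq(qb_m/b_1)^{1/m}$ for some $j$.

The form $\phi_\pi$ and all its right derivatives have mean zero on the orbit of this radical. Applying the mean value theorem $l$ times bounds $\phi_\pi(g)$ by $O(d_j^l)$ times the derivatives of order $l$ on the orbit. As the spectral parameter is bounded, Sobolev's inequality bounds these by $O_l((qb_1/b_m)^C\|\phi_\pi\|_2)$, with $C$ independent of $l$. Take $l$ large.
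\end{proof}

\begin{proposition}\label{prop:long}
If $D$ has length at most $x\leq q^{3m}$, then
\[
\hsum|D(\pi)|^2\ll_\eps q^\eps\Big(1+\max_{2\leq j\leq m}(xq^{1-j})^{j/m}\Big)\E|D(\Theta)|^2.
\]
\end{proposition}

\begin{proof}
We keep the notation of \eqref{eq:poin}. Let $\mathcal N(g)$ be the number of lines of height at most $Cx^{1/m}$. By \eqref{eq:ht1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\cP_G(g)|^2\leq\mathcal N(g)\sum_{\gamma\in P(\Q)\backslash G(\Q)}|\cP_P(\gamma g)|^2.
\end{equation}
Counting lattice points gives $\mathcal N(g)\ll1+\max_{j\geq2}x^{j/m}/(\varrho_1\cdots\varrho_j)$. By \eqref{eq:CS} and Lemma \ref{lem:decay}, the region $\varrho_m/\varrho_1\geq q^{1+\eps}$ contributes $O(q^{-\kappa}\|\cP_P\|_2\|\phi_\pi\|_2)$ to $\int\cP_G\phi_\pi$. This is negligible, since $|\cF(q)|\ll V$. On the complement we have $\varrho_1\cdots\varrho_j\gg q^{j(j-1)/m-m\eps}$. Apply \eqref{eq:bessel} to the restriction of $\cP_G$ to this complement, use \eqref{eq:CS} and \eqref{eq:poin}, and rescale $\eps$.
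\end{proof}

\section{Proof of Theorem \ref{thm:moll}}

\subsection{A Poincar\'e series}
Let $A=\{a(t)\}$, $N_1=N$, $N_2=w^{-1}Nw$ and $n(x)=1+xE_{m1}$. Let $Y\subseteq N_2$ be the subgroup on which the $(m,1)$ entry vanishes. It is generated by the root subgroups at $(i,j)$ for $2\leq i<j\leq m$ and at $(i,1)$ for $2\leq i<m$. It carries the character $\psi(y)=\psi(y_{23}+\dots+y_{m-1,m})$, which is fixed by $A$ and by $n(x)$. Put $H=AY$.

For a local or global function with $f(yg)=\bar\psi(y)f(g)$, define
\[
\cW_1f(g)=\int f\Big(\Big(1+\sum_{j=2}^mx_jE_{1j}\Big)g\Big)\psi(x_2)\,dx,\qquad\cW_2f(g)=\int f(n(x)g)\psi(x)\,dx.
\]
Let $\cC_1f$ and $\cC_2f$ be the same integrals without the character. The function $\cW_if$ is a Whittaker function for $(N_i,\bar\psi)$. Our $f$ will be smooth and compactly supported modulo $H$. Inspecting the first row, the last row and the determinant then shows that the integrands have compact support.

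For $m\geq3$, let $Q$ be the stabilizer of the plane $\Pi=\langle e_1,e_m\rangle$. For $m=2$, let $Q$ be the stabilizer of the line through $e_1$. In both cases $H\subseteq P\cap Q$.

\begin{proposition}\label{prop:two}
Let $f$ be a smooth function on $G(\A)$ that is left $A(\Q)$-invariant, $(Y(\A),\bar\psi)$-equivariant and compactly supported modulo $A(\Q)Y(\A)$. Suppose that
\begin{enumerate}
\item[(i)] $\cC_1f=\cC_2f=0$;
\item[(ii)] if $\gamma\in G(\Q)$ and $f(g)f(\gamma g)\neq0$ for some $g$, then $\gamma\in P(\Q)\cup Q(\Q)$.
\end{enumerate}
Then
\[
\hsum\Big|\int_{N_2(\A)\backslash G(\A)}\cW_2f(g)W_\pi(wg)\,dg\Big|^2\ll\frac{\|\cW_1f\|_2^2+\|\cW_2f\|_2^2}V.
\]
\end{proposition}

\begin{proof}
For $R\supseteq H$, let $\cP_R=\sum_{\gamma\in H(\Q)\backslash R(\Q)}f(\gamma\,\cdot)$. This is a locally finite sum with compact support modulo $R(\Q)$, and $\|\cP_R\|_2^2=\int_{H(\Q)\backslash G(\A)}\cP_R\bar f$. By (ii), we have $\cP_G=\cP_P+\cP_Q-\cP_{P\cap Q}$ wherever $f\neq0$. Hence
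\begin{equation}\label{eq:IE}
\|\cP_G\|_2^2=\|\cP_P\|_2^2+\|\cP_Q\|_2^2-\|\cP_{P\cap Q}\|_2^2\leq\|\cP_P\|_2^2+\|\cP_Q\|_2^2.
\end{equation}
Poisson summation and (i) give
\begin{equation}\label{eq:poisson}
\sum_{x\in\Q}f(n(x)g)=\sum_{t\in\Q^\times}\cW_2f(a(t)g).
\end{equation}
Thus $\int\cP_G\phi_\pi$ unfolds to the integral in the statement. By \eqref{eq:bessel}, it remains to compute the two norms on the right of \eqref{eq:IE}.

We begin with $Q$. If $m=2$, then $\cP_Q$ is the function \eqref{eq:poisson}. If $m\geq3$, the unipotent radical of $Q$ lies in $Y$, and $f$ transforms under it by $\bar\psi(u_{m-1,m})$. The stabilizer of this character in the Levi subgroup is the product of $\{a(t)n(x)\}$ and the mirabolic subgroup of the middle block $\GL_{m-2}$. We use orthogonality of characters on the radical, and then \eqref{eq:parseval} repeatedly in the middle block. This shows that $\cP_Q$ has the same norm as \eqref{eq:poisson} modulo $A(\Q)n(\Q)Y(\A)$. In both cases, Parseval's identity gives $\|\cP_Q\|_2=\|\cW_2f\|_2$.

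For $P$ we exchange roots. Let $H_j\subseteq P_j$ be the analogue of $H$ in $\GL_j$, so that $H_m=H$ and $H_2=A$. Put $f_m=f$ and
\[
f_{j-1}(g)=\int f_j((1+xE_{1j})g)\,dx\qquad(j=m,\dots,3).
\]
Then $f_j$ is $A(\Q)$-invariant, and it is $\bar\psi$-equivariant under $U_{j+1}\cdots U_m$ and under the unipotent part of $H_j$. The commutator of the root subgroups at $(j-1,1)$ and $(1,j)$ lies at $(j-1,j)$, whence
\begin{equation}\label{eq:exchange}
f_{j-1}((1+bE_{j-1,1})g)=\int f_j((1+xE_{1j})g)\psi(bx)\,dx.
\end{equation}
Poisson summation in $x$ therefore gives
\[
\sum_{\gamma\in H_j(\Q)\backslash P_j(\Q)}f_j(\gamma g)=\sum_{\gamma\in P_{j-1}(\Q)\backslash\GL_{j-1}(\Q)}\ \sum_{\gamma'\in H_{j-1}(\Q)\backslash P_{j-1}(\Q)}f_{j-1}(\gamma'\gamma g).
\]
By \eqref{eq:parseval}, the norm of the left side is independent of $j$. For $j=m$ it is $\|\cP_P\|_2$. For $j=2$, Poisson summation and (i) turn the sum into $\sum_{t\in\Q^\times}\cW_1f(a(t)g)$, whose norm is $\|\cW_1f\|_2$.
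\end{proof}

We also need a local form of this computation. At a place, or a finite set of places, let $\mathcal S(s)$ be the space of smooth functions with compact support modulo $H$ such that
\[
f(ya(t)g)=\bar\psi(y)|t|^{\frac{3-m}2-s}f(g).
\]
For such $f$, a change of variables gives
\begin{equation}\label{eq:kir}
\begin{aligned}
\cW_1f(a(t)g)&=|t|^{\frac{m+1}2-s}\int f_2((1+xE_{12})g)\psi(tx)\,dx,\\
\cW_2f(a(t)g)&=|t|^{\frac{1-m}2-s}\int f(n(x)g)\psi(x/t)\,dx.
\end{aligned}
\end{equation}
If $\re s=1/2$, then $|f|^2$ transforms by the modular character of $H$ and can be integrated over $H\backslash G$. Give $A$ the measure $dt/|t|$. Plancherel's theorem, applied to \eqref{eq:exchange} and \eqref{eq:kir}, shows that
\begin{equation}\label{eq:isom}
\|\cW_1f\|_2=\|f\|_2=\|\cW_2f\|_2\qquad(\re s=\tfrac12).
\end{equation}

\subsection{Local test functions}
The family is closed under contragredients and $r_{\tilde\pi}=r_\pi$, so we may prove Theorem \ref{thm:moll} with $\tilde\pi$ in place of $\pi$. Put $\tau=\im s_0$. We now choose $f_s=f_{s,\infty}\otimes f_{s,q}\otimes\bigotimes_{p\nmid q}f_{s,p}$, with each factor in $\mathcal S(s)$. By the \emph{pairing} of a factor $\Phi$ we mean the local integral $\int_{N_2\backslash G}\cW_2\Phi(g)W_\pi(wg)\,dg$, which converges absolutely for large $\re s$.

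\subsubsection*{The real place}
Choose $h_0\in w^{-1}\Omega$ and a small submanifold $\Sigma\ni h_0$ such that multiplication $AN_2\times\Sigma\to G(\R)$ is an open embedding. Fix nonnegative bump functions $\chi$ on $\Sigma$ around $h_0$ and $\upsilon$ on $(0,\infty)$ around $1$, such that $wa(1/\xi)h\in\Omega$ on their supports.

Let $\eta_\infty$ be the inverse Fourier transform of $\upsilon(\xi)\xi^{-i\tau}$, smoothly truncated to $|x|\leq q^\eps T$. Integration by parts shows that
\[
\widehat\eta_\infty(\xi)=\upsilon(\xi)\xi^{-i\tau}+O(q^{-\kappa}(1+|\xi|)^{-\kappa}).
\]
Define $f_{s,\infty}(n(x)h)=\eta_\infty(x)\chi(h)$, with support in $Hn(\R)\Sigma$. The measure on $N_2\backslash N_2A\Sigma$ is $|t|^{m-1}d^\times t\,dh$ for a smooth measure $dh$. By \eqref{eq:kir},
\begin{equation}\label{eq:norminf}
\|\cW_2f_{s,\infty}\|_2\ll1\qquad(\tfrac12\leq\re s\leq1).
\end{equation}
For fixed large $\re s$ the pairing is $c_\pi(s)+O(q^{-\kappa})$, where
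\[
c_\pi(s)=\iint\xi^{s-i\tau-\frac{m-1}2}\upsilon(\xi)\chi(h)W_{\pi,\infty}(wa(1/\xi)h)\,d^\times\xi\,dh.
\]
This function is entire and is $O((1+|\im s-\tau|)^{-\kappa})$ in vertical strips. By \eqref{eq:arch}, $|c_\pi(s_0)|\gg1$.

\subsubsection*{The primes dividing $q$}
Write $\Z_q=\prod_{p\mid q}\Z_p$. Let $f_{s,q}$ be right $K_0(q)$-invariant and supported on $Hn(\Z_q)K_0(q)$, with
\[
f_{s,q}(n(x))=Vq^{-s-\frac12}\sum_{d\mid q,\ d\leq q^\eps}\mu(d)\,\frac qd\,\mathbf 1_{(q/d)\Z_q}(x).
\]
This is well defined. Indeed, a relation $ya(t)n(x)\in n(x')K_0(q)$ with $x,x'\in\Z_q$ forces $y$ to be integral, $t$ to be a unit, and $(x,q)=(x',q)$.

Put $c(n)=\sum_{d\mid(n,q),\,d\leq q^\eps}\mu(d)$. By \eqref{eq:kir}, $\cW_2f_{s,q}$ is supported on the sets $N_2a(t)K_0(q)$ with $t=q/n$ and $n\mid q^\infty$. Such a set has measure $|t|^{m-1}q/V$ modulo $N_2$, and the value at $a(t)$ is $Vq^{-1/2}|t|^{(1-m)/2}c(n)n^{-s}$. By Lemma \ref{lem:dual}, the pairing is $\epsilon_\pi R_\pi(s)$, where $|\epsilon_\pi|=1$ and
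\[
R_\pi(s)=\sum_{n\mid q^\infty}\frac{c(n)\lambda_{\tilde\pi}(n)}{n^s}=\prod_{p\mid q}L_p(s,\tilde\pi)\sum_{d\mid q,\ d\leq q^\eps}\mu(d)\prod_{p\mid d}\big(1-L_p(s,\tilde\pi)^{-1}\big).
\]
We have $c(1)=1$, $c(n)=0$ for $1<n\leq q^\eps$, and $|c(n)|\leq2^{\omega(q)}$. Rankin's trick, \eqref{eq:LRS} and the bound $e^{O(\omega(q))}=q^{o(1)}$ therefore give
\begin{equation}\label{eq:normq}
R_\pi(s_0)=1+o(1),\qquad\|\cW_2f_{s,q}\|_2^2=V\sum_{n\mid q^\infty}\frac{c(n)^2}{n^{2\re s}}\ll V\quad(\re s\geq\tfrac12).
\end{equation}

\subsubsection*{The other primes}
Let $f_{s,p}$ be supported on $HK_p$ and equal to $1$ on $K_p$. At each step of \eqref{eq:exchange}, and in \eqref{eq:kir}, the function being Fourier transformed at $g=1$ is $\mathbf 1_{\Z_p}$. Hence $\cW_if_{s,p}$ is supported on $N_iAK_p$, and
\[
\cW_1f_{s,p}(a(t))=|t|^{\frac{m+1}2-s}\mathbf 1_{|t|\leq1},\qquad\cW_2f_{s,p}(a(t))=|t|^{\frac{1-m}2-s}\mathbf 1_{|t|\geq1}.
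\]
Let $\Phi$ be a right $K_p$-invariant Whittaker function for $(N_i,\bar\psi)$. Write $\Phi^\vee$ for its formal integral against the spherical Whittaker function for $(N_i,\psi)$ with Satake parameter $\Theta_p$. By \eqref{eq:shintani}, this is a series in Schur polynomials whose coefficients are the normalized values of $\Phi$. Thus $\|\Phi\|_2^2=\E|\Phi^\vee|^2$, and
\begin{equation}\label{eq:unram}
(\cW_1f_{s,p})^\vee=L_p(1-s,\Theta),\qquad(\cW_2f_{s,p})^\vee=L_p(s,\Theta^{-1}).
\end{equation}

By the Satake isomorphism, multiplication of $\Phi^\vee$ by a homogeneous symmetric polynomial of degree $k$ in the eigenvalues of $\Theta_p^{-1}$ is effected by a Hecke operator. This operator has the form $\Phi\mapsto\sum c_\xi\Phi(\,\cdot\,\xi)$, with $\xi$ integral and $|\det\xi|_p=p^{-k}$. It is the same for both $i$, and it commutes with $\cW_i$ and $\cC_i$.

Let $\ell\ll\log q$ be the least prime not dividing $q$, and put
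\[
\mathcal E(s,\Theta)=L_\ell(s,\Theta^{-1})^{-1}L_\ell(1-s,\Theta)^{-1}.
\]
This factor plays the role of $1-2^{1-s}$ in front of $\zeta(s)$. Let $\Phi$ be the image of $f_{s,\ell}$ under the corresponding operator. By \eqref{eq:unram}, both $(\cW_i\Phi)^\vee$ are polynomials, so $\cW_i\Phi$ has compact support modulo $N_i$. Letting $t\to0$ in the first line of \eqref{eq:kir} and $t\to\infty$ in the second, we conclude that
\begin{equation}\label{eq:kill}
\cC_1\Phi=\cC_2\Phi=0.
\end{equation}

\subsection{The global test function}
Let $\mathsf T_s$ be the Hecke operator attached to $M(s_0,\Theta^{-1})\mathcal E(s,\Theta)$. This is a polynomial in $\Theta^{-1}$ of length at most $X\ell^{m^2}$. Its coefficients depend on $s$ through $\ell^{js}$ with $|j|\leq m$. Fix a smooth function $F$ supported in an interval of length $\eps$, and put
\begin{equation}\label{eq:f}
\widetilde F(z)=\int_0^\infty F\Big(\frac{\log y}{\log q}\Big)y^z\frac{dy}y,\qquad f=\frac1{2\pi i}\int\widetilde F(z)\,\mathsf T_{s_0+z}f_{s_0+z}\,dz.
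\end{equation}
The integral may be taken over any vertical line. For $|\re z|\leq2\delta$ we have
\begin{equation}\label{eq:Fdecay}
\widetilde F(z)\ll\delta^{-1}(1+|z|/\delta)^{-\kappa}.
\end{equation}

\begin{lemma}\label{lem:supp}
The function $f$ satisfies the hypotheses of Proposition \ref{prop:two}.
\end{lemma}

\begin{proof}
Invariance under $A(\Q)$ follows from the product formula, and (i) follows from \eqref{eq:kill}.

A point in the support of $f_s$ has the form $g_0=ya(t)n(x)hk$, with $h\in\operatorname{supp}\chi$ and $k\in K_0(q)$. Here $|x_\infty|\leq q^\eps T$, $x_q\in(q/d)\Z_q$ for some $d\leq q^\eps$, and $x_p=0$ for $p\nmid q$. At this point $f_{s+z}=(q|t|)^{-z}f_s$. By Mellin inversion, $f$ is supported on points $g=g_0\xi^{-1}$ with $|t|$ in an interval $[t_1,t_1q^\eps\ell^{2m}]$. The matrix $\xi$ is integral, is trivial at $\infty$ and at $q$, and satisfies $|\det\xi|^{-1}=b\leq X\ell^{m^2}$. In particular, the support is compact modulo $A(\Q)Y(\A)$.

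Right multiplication by $\xi^{-1}$ multiplies the adelic norm of a vector by a factor in $[1,b]$. Since $e_mya(t)n(x)=e_m+xe_1$, we have
\begin{equation}\label{eq:ht2}
\hgt(e_m,g)\ll q^{2\eps}Tb^{1-1/m}|t|^{-1/m}.
\end{equation}

Let $m\geq3$ and $z\in\Q^m\setminus\Pi$. The first nonzero coordinate among $z_2,\dots,z_{m-1}$ is unchanged by $ya(t)n(x)$. The product formula therefore gives
\[
\hgt(z,g)\gg qb^{-1/m}|t|^{-1/m}.
\]
Suppose that $g$ and $\gamma g$ lie in the support of $f$. If $e_m\gamma\notin\Pi$, we compare the last bound for $z=e_m\gamma$ with \eqref{eq:ht2} at $\gamma g$. This gives $q\ll q^{3\eps}\ell^CXT\leq q^{1-\eps}\ell^C$, which is false. Hence $e_m\gamma\in\Pi$, and by symmetry $e_m\gamma^{-1}\in\Pi$. If $\gamma\notin P(\Q)$, it follows that
\[
\Pi\gamma=\langle e_m\gamma^{-1},e_m\rangle\gamma=\langle e_m,e_m\gamma\rangle=\Pi.
\]
This proves (ii) for $m\geq3$.

Let $m=2$, and let $\hgt_1$ be the height defined with $1$ in place of $q$. If $\gamma$ fixes neither coordinate line, Hadamard's inequality gives
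\[
\hgt(e_2,g)\hgt(e_2,\gamma g)\geq q,\qquad\hgt_1(e_1,g)\hgt_1(e_1,\gamma g)\geq1.
\]
On the support we have $\hgt_1(e_1,g)\ll(b|t|)^{1/2}$. By \eqref{eq:ht2}, $\hgt_1(e_1,g)\hgt(e_2,g)\ll q^{2\eps}Tb\ll q^{1/2-\eps}$ there. So $g$ and $\gamma g$ cannot both lie in the support.
\end{proof}

\begin{lemma}\label{lem:norm}
We have $\|\cW_if\|_2^2\ll V$ for $i=1,2$.
\end{lemma}

\begin{proof}
Put $s=s_0+z$ and $\Phi_s=f_{s,\infty}\otimes f_{s,q}$. In \eqref{eq:f} we take $\re s=\frac12-\delta$ for $i=1$ and $\re s=\frac12+\delta$ for $i=2$. Note that $\mathcal E(s,\Theta)\ll1$ and $|L_p(1-s,\Theta)|=|L_p(1-\bar s,\Theta^{-1})|$. Minkowski's inequality, \eqref{eq:unram} and Lemma \ref{lem:model} give
\[
\|\cW_if\|_2\ll\int|\widetilde F(z)|\,(1+|z|/\delta)^C\,\|\cW_i\Phi_s\|_2\,|dz|.
\]
By \eqref{eq:Fdecay}, it suffices to show that $\|\cW_i\Phi_s\|_2\ll V^{1/2}(1+|z|)$. For $i=2$ this follows from \eqref{eq:norminf} and \eqref{eq:normq}.

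Let $i=1$. On the group at the places dividing $q\infty$, put $\nu(g)=|\det g|/\|e_mg\|^m$, using the Euclidean norm at $\infty$ and the usual maximum norms at $p\mid q$. This function is left invariant under $Y$ and $N$, and $\nu(a(t)g)=|t|\nu(g)$. Hence $\Phi^\circ=\nu^{-\delta}\Phi_s$ lies in $\mathcal S(s+\delta)$, and $\cW_1\Phi_s=\nu^\delta W$ with $W=\cW_1\Phi^\circ$.

At the points $n(x)hk$ of the support we have $q^{-C}\ll\nu\ll1$, so $|\Phi^\circ|\ll|\Phi_{s+\delta}|$. By \eqref{eq:isom},
\[
\|W\|_2=\|\Phi^\circ\|_2\ll\|\Phi_{s+\delta}\|_2=\|\cW_2\Phi_{s+\delta}\|_2\ll V^{1/2}.
\]

We also need a crude bound for $\nu W$. In Iwasawa coordinates, $\nu=\prod_{j<m}|b_j/b_{j+1}|^j$. At $p\mid q$, invariance under the principal congruence subgroup of level $q$ forces $|b_j/b_{j+1}|_p\leq|q|_p^{-1}$ on the support of $W$. At infinity, write $g=ubk$. Differentiation along $\Ad(k^{-1})E_{j,j+1}$ multiplies a Whittaker function at $g$ by $\pm2\pi ib_j/b_{j+1}$. Thus $|\nu W|\ll q^C\sum_{\mathcal D}|\mathcal DW|$ for a fixed finite set of left invariant differential operators $\mathcal D$.

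These operators commute with $\cW_1$. On $\mathcal S(s+\delta)$ they act, in the coordinates $(x,h)$, with coefficients polynomial in $x$ and $s$. So \eqref{eq:isom} gives $\|\nu W\|_2\ll(q+|s|)^C$. By H\"older's inequality,
\[
\|\nu^\delta W\|_2\leq\|W\|_2^{1-\delta}\|\nu W\|_2^\delta\ll V^{1/2}(q+|s|)^{C\delta}\ll V^{1/2}(1+|z|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moll}]
Put
\[
\Xi_\pi(s)=\frac{c_\pi(s)R_\pi(s)L^{(q)}(s,\tilde\pi)}{L_\ell(s,\tilde\pi)L_\ell(1-s,\pi)},\qquad I_\pi(F)=\frac1{2\pi i}\int\widetilde F(z)\Xi_\pi(s_0+z)\,dz.
\]
Move the contour in \eqref{eq:f} far to the right and multiply the local pairings. The integral in Proposition \ref{prop:two} becomes $\epsilon_\pi M(s_0,\tilde\pi)I_\pi(F)+O(q^{-\kappa})$. Lemmas \ref{lem:supp} and \ref{lem:norm} now give
\begin{equation}\label{eq:piece}
\hsum|M(s_0,\tilde\pi)I_\pi(F)|^2\ll1.
\end{equation}
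By a partition of unity, \eqref{eq:piece} holds for every fixed $F\in C_c^\infty(\R)$.

The function $\Xi_\pi$ is entire. By the convexity bound, $\Xi_\pi(s_0+z)\ll q^{C_2}(1+|z|)^{-2}$ for $|\re z|\leq1$, with a constant $C_2$. Hence
\[
\Psi(y)=\frac1{2\pi i}\int\Xi_\pi(s_0+z)y^z\,dz\ll q^{C_2}\min(y,1/y).
\]
We have $I_\pi(F)=\int F(\log y/\log q)\Psi(y)\,dy/y$ and $\Xi_\pi(s_0)=\int\Psi(y)\,dy/y$. Choose $F$ equal to $1$ on $[-C_2-2,C_2+2]$. Then $I_\pi(F)=\Xi_\pi(s_0)+O(q^{-2})$, while $M(s_0,\tilde\pi)\ll q^2$ trivially. Finally, $|\Xi_\pi(s_0)|\gg|L^{(q)}(s_0,\tilde\pi)|$ by \eqref{eq:LRS}, \eqref{eq:normq} and $|c_\pi(s_0)|\gg1$. The theorem follows from \eqref{eq:piece}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:far}}

Fix $0<\eps<1/10$, choose $F_0$ equal to $1$ on $[0,1-\eps]$, and put $\cL_\pi(s)=L^{(q)}(s,\pi)M(s,\pi)$.

\begin{proposition}\label{prop:zeros}
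Let $q^\eps\leq X\leq q^{2m}$, $1\leq T\leq q$ and $\mathcal M\geq1$. Suppose that
\[
\hsum|\cL_\pi(s)|^2\ll\mathcal M\qquad(\re s=\tfrac12-\delta,\ |\im s|\leq q^\eps T).
\]
Then, for $\sigma\geq1/2$ and $|t_0|\leq T$,
\[
\hsum(1+r_\pi)N_\pi(\sigma;[t_0-\delta,t_0+\delta])\ll_\eps\mathcal MX^{-(2-5\eps)(\sigma-\frac12)}.
\]
\end{proposition}

\begin{proof}
The Dirichlet coefficients of $1-\cL_\pi$ are $O(n)$ and vanish for $n\leq X^{1-\eps}$. Hence
\begin{equation}\label{eq:right}
1-\cL_\pi(s)\ll X^{-(1-\eps)(\re s-2)}\leq X^{-(1-2\eps)(\re s-\frac12)}\qquad(\re s\geq2/\eps).
\end{equation}
For $|t|\leq T+1$, consider the holomorphic function
\[
s\longmapsto\Big(e^{(s-it)^2}X^{(1-2\eps)(s-\frac12)}(1-\cL_\pi(s))\Big)_{\pi\in\cF(q)},
\]
with values in the Hilbert space defined by the harmonic average. Its norm is $O(1)$ on $\re s=2/\eps$. On $\re s=\frac12-\delta$ its norm is $O(\mathcal M^{1/2})$; beyond height $q^\eps T$ this follows from the convexity bound and the Gaussian factor. By the Phragm\'en--Lindel\"of principle, the latter bound holds throughout the strip. Combining this with \eqref{eq:right}, H\"older's inequality and Proposition \ref{prop:weights}, we obtain
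\begin{equation}\label{eq:holder}
\hsum(1+r_\pi)|1-\cL_\pi(u+it)|^{2-\eps}\ll\mathcal MX^{-(2-5\eps)(u-\frac12)}\qquad(u\geq\tfrac12-\delta).
\end{equation}

We now use Selberg's lemma \cite[Lemma 14]{Se}. Let $c>0$ and $t_\pm=t_0\pm\pi/(2c)$. Let $h$ be entire, with $h(s)=1+O(e^{-2c\re s})$ as $\re s\to\infty$. Then its zeros $\beta+i\gamma$ satisfy
\begin{multline*}
\frac{2\pi}c\sum_{\substack{\beta>\sigma_1\\t_-<\gamma<t_+}}\cos(c(\gamma-t_0))\sinh(c(\beta-\sigma_1))=\int_{t_-}^{t_+}\cos(c(t-t_0))\log|h(\sigma_1+it)|\,dt\\
+\int_{\sigma_1}^\infty\sinh(c(u-\sigma_1))\log|h(u+it_-)h(u+it_+)|\,du.
\end{multline*}
Take $c=\eps/(2\delta)$, $\sigma_1=\sigma-\delta$ and $h=1-(1-\cL_\pi)^2$, which is admissible by \eqref{eq:right}. Every zero of $L(s,\pi)$ is a zero of $h$ of at least the same order. All terms of the sum are nonnegative, and each zero to be counted contributes $\gg_\eps1$. On the right we use
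\[
\log|h|\leq\log(1+|1-\cL_\pi|^2)\ll|1-\cL_\pi|^{2-\eps}.
\]
Average over $\pi$ and apply \eqref{eq:holder}. Since $c\leq\frac12\log X$ and $X^\delta\ll1$, both integrals contribute at most $O(c^{-1}\mathcal MX^{-(2-5\eps)(\sigma-1/2)})$.
\end{proof}

By \eqref{eq:ST}, the weight $(1+r_\pi)/r_\pi$ in this proposition is at least $1+1/L(1,\pi,\Ad)$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $T\leq q^{B/2}$ and $X=q^{B_m/2-5\eps}/T$. If $\eps$ is small in terms of $B$, then $X\geq q^\eps$ and $X^{2-5\eps}\geq q^B/T^2$. Theorem \ref{thm:moll}, with $q^\eps T$ in place of $T$, allows $\mathcal M=1$ in Proposition \ref{prop:zeros}. Covering $J$ by $O(|J|\log q)$ intervals of length $2\delta$ proves \eqref{eq:short}. The choice $J=[-T,T]$ gives \eqref{eq:main} in this range.

If $T>q^{B/2}$, the right side of \eqref{eq:main} is at least $T\log(qT)$. The claim then follows from the bound $N_\pi(\frac12,T)\ll T\log(qT)$ of \cite[Theorem 5.8]{IK} and Proposition \ref{prop:weights}. \qed

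\subsection{Proof of Theorem \ref{thm:far}}
Let $k=\lfloor2m\eta\rfloor\leq m$. If $k=0$, the claim is weaker than Theorem \ref{thm:main}. Otherwise take $X=q^{2k-1/2}$, and let $\eps$ be small.

Let $s$ lie on the segment in Proposition \ref{prop:zeros}. We have $L^{(q)}(s,\pi)\ll q^\eps|L(s,\pi)|$. Apply the approximate functional equation \cite[Theorem 5.3]{IK}, truncate both sums smoothly, and separate the archimedean weights by Mellin inversion. After conjugating the dual sum, we obtain
\[
|L^{(q)}(s,\pi)|^2\ll q^{-\kappa}+q^{O(\eps)}\int_\R|D_v(\pi)|^2e^{-|v|}\,dv.
\]
Here $D_v$ is the series for $L(\frac12+\eps+i\im s+iv,\pi)$, smoothly truncated at $q^{1/2+O(\eps)}$ in a way independent of $\pi$.

The random Euler products have bounded moments on the line $\frac12+\eps$, so Mellin inversion gives $\E|D_v(\Theta)M(s,\Theta)|^2\ll q^{O(\eps)}$. The polynomial $D_vM$ has length at most $q^{2k+O(\eps)}$, and $j(2k+1-j)\leq k(k+1)$ for all integers $j$. By Proposition \ref{prop:long}, we may therefore take $\mathcal M=q^{k(k+1)/m+O(\eps)}$.

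Summing Proposition \ref{prop:zeros} over $O(T\log q)$ intervals gives the bound $O_{T,\eps}(q^{e+O(\eps)})$, where
\[
e=\frac{k(k+1)}m-(4k-1)\eta=-(4m\eta-3)\eta+\frac{\theta^2-\theta}m,\qquad\theta=2m\eta-k\in[0,1).
\]
Since $\theta^2\leq\theta$, the theorem follows on rescaling $\eps$. \qed

\end{document}
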